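\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cf}{\mathcal{C}_f}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Solvability of nonlocal singular problems]{Necessary and sufficient conditions for nonlocal problems with singular nonlinearity}
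\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $s\in(0,1)$, $p>1$ and $\gamma>0$ we characterize the nonnegative, locally integrable data $f$ for which the Dirichlet problem for $(-\Delta)^s_pu=fu^{-\gamma}$ is solvable in a bounded Lipschitz domain. We also prove that the solution is unique, with no further assumption on $f$.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

Fix $s\in(0,1)$, $p\in(1,\infty)$, $\gamma>0$ and a bounded Lipschitz domain $\Omega\subset\R^N$. We study the singular problem for the fractional $p$-Laplacian
\begin{equation}\label{prob}
\begin{cases}
(-\Delta)^s_p u=f(x)\,u^{-\gamma} & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{in }\R^N\setminus\Omega,
\end{cases}
\end{equation}
where $f\in L^1_{\loc}(\Omega)$ is nonnegative and not identically zero. These are our standing assumptions; in particular $N>sp$ is not required. Our purpose is to find all the data $f$ for which \eqref{prob} has a solution vanishing at the boundary, and to show that this solution is unique. We set
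\[
d(x):=\dist(x,\R^N\setminus\Omega),\qquad p':=\frac{p}{p-1},\qquad \kappa:=p-1+\gamma,\qquad
[v]^p:=\int_{\R^{2N}}\frac{|v(x)-v(y)|^p}{|x-y|^{N+sp}}\,dx\,dy,
\]
and we denote by $W^{s,p}_0(\Omega)$ the space of all $v\in L^p(\R^N)$ that vanish outside $\Omega$ and have $[v]<\infty$.

The local problem, $s=1$, has been studied since \cite{CRT}. Its solutions may have infinite energy \cite{LM}, and Boccardo and Orsina \cite{BO} treated data in Lebesgue spaces by estimating a power of the solution. In the local case there are also necessary and sufficient conditions for finite energy. For $\gamma>1$ and $f\in L^1(\Omega)$ the condition is that $fv^{1-\gamma}\in L^1(\Omega)$ for some positive $v\in W^{1,p}_0(\Omega)$, see \cite{SZ,OP,EOV}. For $\gamma<1$ it is a trace inequality, as shown by Hara \cite{Ha}.

The nonlocal problem was considered in \cite{BBMP} for $p=2$, and by Canino, Montoro, Sciunzi and Squassina \cite{CMSS} for general $p$, with $\Omega$ smooth and $N>sp$. They find a solution $u\in W^{s,p}_0(\Omega)$ when $\gamma\le1$ and $f\in L^m(\Omega)$, $m=Np/(N(p-1)+sp+\gamma(N-sp))$, and a solution with $u^{\kappa/p}\in W^{s,p}_0(\Omega)$ when $\gamma>1$ and $f\in L^1(\Omega)$. They prove uniqueness for $f\in L^1(\Omega)$. Entropy solutions for $L^1$ data were later studied in \cite{BH,PCT}. Beyond $L^1$, the best result known to us is due to Arora, Giacomoni and Warnault \cite{AGW}. It concerns weights $f\simeq d^{-\delta}$ with $\delta\geq 0$, and gives existence for $\delta<sp$ and uniqueness for $\delta<1+s-1/p$.

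We keep the distributional formulation of \cite{CMSS}, but ask for less regularity.

\begin{definition}\label{def}
A function $u\in L^{p-1}(\Omega)$, positive a.e.\ in $\Omega$ and extended by zero, is a \emph{weak solution} of \eqref{prob} if $(1+u)^{1/p'}\in W^{s,p}_{\loc}(\Omega)$, $fu^{-\gamma}\in L^1_{\loc}(\Omega)$, and
\begin{equation}\label{weak}
\int_{\R^{2N}}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+sp}}\,dx\,dy=\int_\Omega fu^{-\gamma}\varphi\,dx
\end{equation}
for all $\varphi\in C_c^\infty(\Omega)$. Given $\theta>0$, we say that $u$ satisfies the \emph{Dirichlet condition} $(D_\theta)$ if
\[
(u^\theta-\e)^+\in W^{s,p}_0(\Omega)\qquad\text{for every }\e>0 .
\]
\end{definition}

The weak solutions of \cite{CMSS,AGW} belong to $W^{s,p}_{\loc}(\Omega)$, so they are weak solutions in this sense. Condition $(D_1)$ is the boundary condition of \cite[Definition 1.3]{CMSS}, which goes back to \cite{CD}. By composition with Lipschitz functions, $u^\theta\in W^{s,p}_0(\Omega)$ implies $(D_\theta)$, and $(D_\theta)$ implies $(D_{\theta'})$ for $\theta'<\theta$.

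Our conditions on $f$ involve the Wolff potential, truncated at half the distance from the boundary. For $0\le g\in L^1_{\loc}(\Omega)$ and $x\in\Omega$ let
\[
\W_Rg(x):=\int_0^R\Big(r^{sp-N}\int_{B_r(x)}g\,dy\Big)^{\frac1{p-1}}\frac{dr}{r},\qquad
\PP g(x):=\big(\W_{d(x)/2}\,g(x)\big)^{p-1}.
\]
For measurable $E\subset\Omega$ and $t>0$ let
\begin{align*}
\capa(E)&:=\inf\big\{[\varphi]^p:\ \varphi\in W^{s,p}_0(\Omega),\ \varphi\ge1\text{ a.e.\ in }E\big\},\\
\Cf(t)&:=\inf\big\{\capa(E):\ \PP(f\chi_{\Omega\setminus E})\le t\text{ in }\Omega\big\},
\end{align*}
with $\inf\emptyset=\infty$. Thus $\Cf(t)$ is the capacity that has to be removed in order to bring the potential of $f$ below $t$. It is nonincreasing in $t$ and does not depend on $\gamma$.

\begin{theorem}[Existence]\label{exist}
Let $\theta>1/p'$ and $a:=\theta p/\kappa$. For $\tau\ge0$ set
\[
\I(\tau):=\int_\tau^\infty t^{a-1}\,\Cf(t)\,dt,\qquad
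\J(\tau):=\int_{\{\PP f>\tau\}}f\,(\PP f)^{a-1}\,dx .
\]
\begin{enumerate}
\item[(i)] Problem \eqref{prob} has a weak solution with $u^\theta\in W^{s,p}_0(\Omega)$ if and only if $\I(0)<\infty$. In this case $C^{-1}\I(0)\le[u^\theta]^p\le C\,\I(0)$, with $C$ independent of $f$.
\item[(ii)] Problem \eqref{prob} has a weak solution satisfying $(D_\theta)$ if and only if $\I(\tau)<\infty$ for every $\tau>0$.
\item[(iii)] If $a\ge1$, then \textup{(i)} and \textup{(ii)} also hold with $\J$ in place of $\I$.
\end{enumerate}
In each case $\essinf_Ku>0$ for every compact $K\subset\Omega$.
\end{theorem}

Here $(\PP f)^0:=1$. Since $\PP f>0$ a.e.\ on $\{f>0\}$, the integral $\J(0)$ may be taken over all of $\Omega$. The choices $\theta=\kappa/p$ and $\theta=1$ give the optimal form of the existence theorem of \cite{CMSS}.

\begin{corollary}\label{cor}
Let $\gamma>0$ be arbitrary.
\begin{enumerate}
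\item[(a)] There is a weak solution with $u^{\kappa/p}\in W^{s,p}_0(\Omega)$ if and only if $f\in L^1(\Omega)$. There is one satisfying $(D_{\kappa/p})$ if and only if
\[
\int_{\{\PP f>\tau\}}f\,dx<\infty\qquad\text{for every }\tau>0 .
\]
\item[(b)] There is a solution in the sense of \cite[Definition 1.1]{CMSS}, that is, with $u\in W^{s,p}_{\loc}(\Omega)$ and $u^{\max\{\kappa/p,1\}}\in W^{s,p}_0(\Omega)$, if and only if $\int_\Omega f\,(\PP f)^{(1-\gamma)^+/\kappa}\,dx<\infty$.
\item[(c)] There is a weak solution satisfying $(D_1)$ if and only if $\int_\tau^\infty t^{(1-\gamma)/\kappa}\,\Cf(t)\,dt<\infty$ for every $\tau>0$. There is one in $W^{s,p}_0(\Omega)$ if and only if this holds for $\tau=0$.
\end{enumerate}
\end{corollary}

We use the approximation scheme of \cite{BO,CMSS} and the interior Wolff potential estimates of \cite{KMS,KLL}. Conditions of the form $\J(0)<\infty$ come from the theory of trace inequalities and sublinear equations in $\R^N$, see \cite{COV,CV}, and Picone's inequality is used in a similar way in \cite{Ha}. There are two further steps. The first is Proposition \ref{sup}: although $\PP$ does not see the boundary, it controls the solution of the Poisson problem in the whole of $\Omega$. This is a nonlocal effect, which fails for the Laplacian. The second is a good-$\lambda$ inequality for the approximate solutions, which treats all $\gamma$ and $\theta$ at once.

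Uniqueness needs no assumption on the size of $f$.

\begin{theorem}[Uniqueness]\label{uniq}
Problem \eqref{prob} has at most one weak solution satisfying $(D_{1/p'})$. If it exists, it lies below every weak solution.
\end{theorem}

This applies to all the solutions in Theorem \ref{exist}. It contains the uniqueness theorems of \cite{CMSS} and \cite{AGW}, and it covers the range $1+s-1/p\le\delta<sp$ left open in \cite{AGW}. No entropy condition is imposed, although for $\gamma<1$ the solutions are not assumed to have locally finite energy. The main point is to enlarge the class of test functions in \eqref{weak}. For this we cut off with a mollified weight, an idea known from density theorems in weighted Sobolev spaces \cite{CF}.

At the endpoint $\theta=1/p'$ we prove uniqueness but have no existence criterion. Remarks \ref{rem1} and \ref{rem2} show that this exponent is a true threshold for the estimate in Theorem \ref{exist} and, when $p=2$, for uniqueness uniformly in $s$. Measure data are not considered here.

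Finally, for data that vary slowly the criteria become elementary, whatever the value of $a$.

\begin{theorem}[Regular weights]\label{weights}
Let $\theta$ and $a$ be as in Theorem \ref{exist}. Assume that, for some $H\ge1$, we have $H^{-1}f(x)\le f(y)\le Hf(x)$ whenever $x\in\Omega$ and $|x-y|\le d(x)/2$. Then \eqref{prob} has a weak solution satisfying $(D_\theta)$ if and only if
\[
\int_{\{fd^{sp}>\tau\}}\frac{(fd^{sp})^a}{d^{sp}}\,dx<\infty\qquad\text{for every }\tau>0,
\]
and it has one with $u^\theta\in W^{s,p}_0(\Omega)$ if and only if this holds for $\tau=0$.
\end{theorem}

In particular, such a weight is admissible as soon as $fd^{sp}\to0$ at the boundary, however slowly. If $f\simeq d^{-\delta}$, a solution with $u^\theta\in W^{s,p}_0(\Omega)$ exists exactly when $a(sp-\delta)>sp-1$. A solution satisfying $(D_\theta)$ exists exactly when this inequality holds or $\delta<sp$. Hence the nonexistence statement of \cite{AGW} for $\delta\ge sp$ holds if $sp\ge1$, but not if $sp<1$. Indeed, in the latter case $\chi_\Omega\in W^{s,p}_0(\Omega)$ solves \eqref{prob} with $f=2k\simeq d^{-sp}$, where $k$ is defined in \eqref{hardy}.

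\section{Approximations}

Let $X:=W^{s,p}_0(\Omega)$. The space $C_c^\infty(\Omega)$ is dense in $X$ by \cite[Theorem 6]{FSV}. We write $J(t):=|t|^{p-2}t$ and
\begin{gather*}
Dv(x,y):=v(x)-v(y),\qquad v^\vee(x,y):=\max\{v(x),v(y)\},\\
d\omega:=\frac{dx\,dy}{|x-y|^{N+sp}},\qquad \E(v,\varphi):=\int_{\R^{2N}}J(Dv)\,D\varphi\,d\omega .
\end{gather*}
Unless stated otherwise, constants depend only on $N,s,p,\gamma,\theta,\Omega$. We often use the fact that a bounded sequence in $L^r$, $1<r<\infty$, which converges a.e.\ also converges weakly.

Since $\Omega$ is Lipschitz, $|B_{2d(x)}(x)\setminus\Omega|\ge c\,d(x)^N$. Therefore
\begin{equation}\label{hardy}
k(x):=\int_{\R^N\setminus\Omega}\frac{dy}{|x-y|^{N+sp}}\ge \frac{c}{d(x)^{sp}},\qquad\text{and}\qquad
\int_\Omega\frac{|\varphi|^p}{d^{sp}}\,dx\le C[\varphi]^p\quad(\varphi\in X).
\end{equation}
Let $v,w$ vanish outside $\Omega$ and let $\varphi=G(v-w)$, with $G$ nondecreasing and $G(0)=0$. Then $(J(Dv)-J(Dw))D\varphi\ge0$ pointwise. Discarding the integral over $\Omega\times\Omega$ we get
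\begin{equation}\label{mono}
\E(v,\varphi)-\E(w,\varphi)\ge2\int_\Omega\big(J(v)-J(w)\big)\varphi\,k\,dx\ge0,
\end{equation}
provided both terms on the left converge absolutely. Next, since $(p'-1)(p-1)=1$, the mean value theorem gives
\begin{equation}\label{power}
|Du|^{p-1}\le C\,V^\vee|DV|^{p-1}\qquad\text{if } u\ge0\text{ and }V=(1+u)^{1/p'}\text{ or }V=u^{1/p'}.
\end{equation}
With H\"older's inequality and $u\in L^{p-1}(\Omega)$, this shows that the left-hand side of \eqref{weak} converges absolutely.

For $0\le g\in L^\infty(\Omega)$, let $\U g\in X$ be the unique solution of $\E(\U g,\varphi)=\int_\Omega g\varphi\,dx$ for all $\varphi\in X$. It is nonnegative, by \eqref{mono} with $v=0$, $w=\U g$ and $G(t)=t^+$. It is bounded, by \eqref{mono} with $v=\U g$, $w=0$ and $G(t)=(t-M)^+$, where $2M^{p-1}\inf k\ge\|g\|_\infty$.

\begin{lemma}\label{caplemma}
Let $0\le g\in L^\infty(\Omega)$, $v=\U g$ and $\lambda>0$. For every measurable $E\subset\Omega$,
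\begin{equation}\label{picone}
\int_{E\cap\{v\le\lambda\}}g\,dx\le\lambda^{p-1}\capa(E),\qquad
\capa(\{v>\lambda\})\le\lambda^{1-p}\int_\Omega g\,dx .
\end{equation}
Moreover, if $u\ge0$, $\e>0$ and $(u^\theta-\e^\theta)^+\in X$, then
\begin{equation}\label{strong}
\int_{2\e}^\infty\lambda^{\theta p-1}\capa(\{u>\lambda\})\,d\lambda\le C\,[(u^\theta-\e^\theta)^+]^p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in X$ with $0\le\varphi\le1$ and $\varphi=1$ on $E$, and let $\delta>0$. The discrete Picone inequality \cite[Proposition 4.2]{BF} states that $J(Dv)\,D\big(\varphi^p(v+\delta)^{1-p}\big)\le|D\varphi|^p$. Hence $\int_E g\,(v+\delta)^{1-p}dx\le[\varphi]^p$, which gives the first estimate. The second follows from
\[
[\min\{v,\lambda\}]^p\le\E(v,\min\{v,\lambda\})\le\lambda\int_\Omega g\,dx.
\]

Inequality \eqref{strong} is Maz'ya's strong type estimate \cite{Ma}. Put $\varphi=(u^\theta-\e^\theta)^+$ and $\varphi_j=\min\{(\varphi-2^{j-1})^+,2^{j-1}\}$ for $j\in\mathbb Z$. Since $\sum_j|D\varphi_j|=|D\varphi|$,
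\[
\sum_j2^{(j-1)p}\capa(\{\varphi>2^j\})\le\sum_j[\varphi_j]^p\le[\varphi]^p .
\]
Thus $\int_0^\infty t^{p-1}\capa(\{\varphi>t\})\,dt\le C[\varphi]^p$. It remains to note that $\{u>\lambda\}\subset\{\varphi>(1-2^{-\theta})\lambda^\theta\}$ for $\lambda\ge2\e$.
\end{proof}

We now quote the interior estimates of Kim, Lee and Lee \cite[Theorems 1.2 and 1.3]{KLL}, which hold for all $s$ and $p$ and extend those of \cite{KMS}. They apply to $\U g$ because its lower semicontinuous representative is superharmonic \cite[Section 2.3]{KLL}.

\begin{lemma}[Wolff potential estimates]\label{wolff}
Let $0\le g\in L^\infty(\Omega)$ and $v=\U g$. For a.e.\ $x\in\Omega$ and all $0<r\le d(x)/2$, we have $\W_rg(x)\le Cv(x)$ and
\[
v(x)\le C\bigg(\essinf_{B_r(x)}v+\W_{2r}g(x)+\Big(r^{sp}\int_{\R^N\setminus B_r(x)}\frac{v(y)^{p-1}}{|x-y|^{N+sp}}\,dy\Big)^{\frac1{p-1}}\bigg).
\]
\end{lemma}

The operator $\PP$ is monotone and homogeneous of degree one, and $\PP(g+\tilde g)\le C(\PP g+\PP\tilde g)$. By Fatou's lemma $\PP g$ is lower semicontinuous, so an upper bound for $\PP g$ that holds a.e.\ in $\Omega$ holds everywhere.

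\begin{proposition}\label{sup}
Let $0\le g\in L^\infty(\Omega)$ and $v=\U g$. Then
\begin{equation}\label{lower}
\PP g\le Cv^{p-1}\qquad\text{a.e.\ in }\Omega .
\end{equation}
If $t>0$ and $\PP g\le t$ a.e.\ on $\{g>0\}$, then $\|v\|_\infty^{p-1}\le Ct$, and hence $\PP g\le Ct$ everywhere in $\Omega$.
\end{proposition}

\begin{proof}
Estimate \eqref{lower} is contained in Lemma \ref{wolff}. For the second assertion we may assume $t=1$. Put $M=\|v\|_\infty$, $r(x)=d(x)/32$ and $B^x=B_{r(x)}(x)$.

\smallskip\noindent\emph{Step 1.} We claim that for every $x\in\Omega$
\begin{equation}\label{step1}
\W_{d(x)/8}\,g(x)\le C,\qquad\text{and hence}\qquad\int_{B_{2r(x)}(x)}g\,dy\le C\,r(x)^{N-sp}.
\end{equation}
The set $A=\{\PP g\le1\}$ is closed in $\Omega$, and $g=0$ a.e.\ outside $A$. Let $\rho=\dist(x,A)$. If $\rho\ge d(x)/8$, the potential in \eqref{step1} vanishes. Otherwise take $x'\in A$ with $|x-x'|=\rho$. The integral of $g$ over $B_r(x)$ vanishes for $r\le\rho$, while $B_r(x)\subset B_{2r}(x')$ for $r>\rho$. Since $d(x)/4\le d(x')/2$, we get $\W_{d(x)/8}\,g(x)\le C\,\W_{d(x')/2}\,g(x')\le C$.

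\smallskip\noindent\emph{Step 2.} Let $m\ge1/(p-1)$, to be chosen below, and set
\[
\ell:=(m+1)(p-1),\qquad \Lambda:=\sup_{x\in\Omega}\fint_{B^x}v^\ell\,dy<\infty .
\]
The constants in this step do not depend on $m$. For $x\in\Omega$ and $r=r(x)$ we have
\begin{equation}\label{avg}
r^{sp}\int_\Omega\frac{v(y)^\ell}{(r+|x-y|)^{N+sp}}\,dy\le C\Lambda .
\end{equation}
Indeed, $y\in B^z$ whenever $|z-y|<d(y)/64$, so Fubini's theorem gives $\int_\Omega\psi\,dy\le C\int_\Omega\fint_{B^z}\psi\,dy\,dz$ for all $\psi\ge0$. If $y\in B^z$, then $|y-z|\le r+|x-z|/32$, and so $r+|x-z|\le C(r+|x-y|)$. The integral in \eqref{avg} is therefore at most $C\Lambda\int_{\R^N}(r+|x-z|)^{-N-sp}dz$.

Next, for real numbers $v_1\ge v_2\ge0$ and $\eta_1,\eta_2\ge0$,
\begin{equation}\label{alg}
(v_1-v_2)^{p-1}\big(v_1^{m(p-1)}\eta_1^p-v_2^{m(p-1)}\eta_2^p\big)\ge-m^{1-p}\,v_1^{\ell}\,|\eta_1-\eta_2|^p .
\end{equation}
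To prove this we may assume $z:=v_2/v_1\in(0,1)$. By convexity,
\[
\eta_2^p\le z^{m(1-p)}\eta_1^p+(1-z^m)^{1-p}|\eta_1-\eta_2|^p .
\]
Hence $z^{m(p-1)}\eta_2^p-\eta_1^p\le(z^{-m}-1)^{1-p}|\eta_1-\eta_2|^p$, and \eqref{alg} follows from $z^{-m}-1\ge m(1-z)$.

Let $\eta(y)=\min\{1,(2-|y-x|/r)^+\}$, so that
\[
\int_{\R^N}\frac{|\eta(y)-\eta(z)|^p}{|y-z|^{N+sp}}\,dz\le\frac{Cr^N}{(r+|x-y|)^{N+sp}} .
\]
We test the equation for $v$ with $v^{m(p-1)}\eta^p\in X$ and use \eqref{alg} on $\Omega\times\Omega$. By \eqref{step1} and \eqref{avg},
\[
2\int_\Omega v^\ell\eta^pk\,dy\le\int_\Omega g\,v^{m(p-1)}\eta^p\,dy+m^{1-p}\int_{\Omega\times\Omega}(v^\vee)^\ell|D\eta|^p\,d\omega
\le Cr^{N-sp}\big(M^{m(p-1)}+m^{1-p}\Lambda\big).
\]
By \eqref{hardy}, the left-hand side is at least $c\,r^{N-sp}\fint_{B^x}v^\ell\,dy$. Taking the supremum over $x$ gives $\Lambda\le CM^{m(p-1)}+Cm^{1-p}\Lambda$. We fix $m$ so large that $Cm^{1-p}\le1/2$, and obtain $\Lambda\le CM^{m(p-1)}$.

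\smallskip\noindent\emph{Step 3.} Apply the upper bound of Lemma \ref{wolff} with $r=r(x)$. By \eqref{avg} and H\"older's inequality, its first and last terms are at most $C\Lambda^{1/\ell}$. The middle term is bounded by \eqref{step1}. Thus $M\le C(1+M^{m/(m+1)})$, and so $M\le C$.
\end{proof}

We now introduce the approximating problems of \cite{BO,CMSS}. Let $f_n:=\min\{f,n\}$, and let $u_n$ be the minimizer on $X$ of the continuous, coercive and strictly convex functional
\[
\Phi_n(\varphi):=\frac1p[\varphi]^p-\int_\Omega f_n\int_0^{\varphi(x)}\Big(t^++\frac1n\Big)^{-\gamma}dt\,dx .
\]
Then $u_n$ is nonnegative and bounded, and
\begin{equation}\label{approx}
u_n=\U g_n,\qquad g_n:=f_n\,(u_n+1/n)^{-\gamma}.
\end{equation}
Since $g_n\le g_{n+1}$ on $\{u_n>u_{n+1}\}$, inequality \eqref{mono} with $G(t)=t^+$ gives $u_n\le u_{n+1}$. The function $u_1$ is a nonzero nonnegative supersolution in the connected set $\Omega$. By the weak Harnack inequality (see \cite[Section 2.4]{KLL}), $\essinf_Ku_1>0$ for every compact $K\subset\Omega$. We set
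\[
u_\infty:=\lim_{n\to\infty}u_n ,
\]
which may be infinite.

\begin{lemma}\label{limit}
Let $\theta\ge1/p'$ and assume that $\sup_n[(u_n^\theta-\e)^+]<\infty$ for every $\e>0$. Then $u_\infty$ is a weak solution of \eqref{prob} and satisfies $(D_\theta)$.
\end{lemma}

\begin{proof}
By \eqref{hardy} and Fatou's lemma, $u_\infty$ is finite a.e.\ and satisfies $(D_\theta)$. Since $\theta p\ge p-1$, we have $u_\infty\in L^{p-1}(\Omega)$. Let $\varphi\in C_c^\infty(O)$ with $O\Subset\Omega$ open, and choose $\e>0$ with $u_1^\theta\ge\e$ in $O$. The function $t\mapsto(1+t^{1/\theta})^{1/p'}$ is Lipschitz on $[\e,\infty)$. Hence $V_n:=(1+u_n)^{1/p'}$ is bounded in $W^{s,p}(O)$, and it increases to $V:=(1+u_\infty)^{1/p'}\in W^{s,p}(O)$.

By \eqref{power}, $J(Du_n)/V_n^\vee$ is bounded in $L^{p'}(O\times O,\omega)$, so it converges weakly to $J(Du_\infty)/V^\vee$. By dominated convergence, $V_n^\vee D\varphi\to V^\vee D\varphi$ in $L^p(O\times O,\omega)$. Outside $O\times O$, the integrand of $\E(u_n,\varphi)$ is dominated by the $\omega$-integrable function $(u_\infty^\vee)^{p-1}|D\varphi|$. Thus $\E(u_n,\varphi)\to\E(u_\infty,\varphi)$. Finally $g_n\le\e^{-\gamma/\theta}f$ in $O$, so $g_n\to fu_\infty^{-\gamma}$ in $L^1(O)$.
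\end{proof}

\section{Existence of solutions}

In this section $\theta>1/p'$, and we compare the energy of the approximations with $\I$ and $\J$. We set
\[
q:=\theta p-p+1>0,\qquad \nu_n(A):=\int_Ag_n\,dx,\qquad m_n(\lambda):=\nu_n(\{u_n>\lambda\}).
\]
Note that $a-1=(q-\gamma)/\kappa$.

\subsection{Sufficiency of the conditions}

The next lemma shows that a part of $f$ with small potential can at most double the mass carried by the upper level sets.

\begin{lemma}\label{key}
There is $c_0>0$ with the following property. If $\lambda>0$, $E\subset\Omega$ is measurable, and $\PP(f\chi_{\Omega\setminus E})\le c_0\lambda^\kappa$ a.e.\ in $\Omega\setminus E$, then for every $n$
\[
m_n(2\lambda)\le2\,\nu_n(E\cap\{u_n>\lambda\}).
\]
\end{lemma}

\begin{proof}
Let $\sigma=\lambda^{-\gamma}f_n\chi_{\Omega\setminus E}$ and $w=\U(2\sigma)$. We have $\PP(2\sigma)\le2c_0\lambda^{p-1}$ a.e.\ on $\{\sigma>0\}$. So Proposition \ref{sup} gives $w\le\lambda$ if $c_0$ is small. The set $S=\{u_n>w+\lambda\}$ therefore satisfies
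\[
\{u_n>2\lambda\}\subset S\subset\{u_n>\lambda\}.
\]
Apply \eqref{mono} to $u_n$ and $w$ with $G(t)=\min\{1,(t-\lambda)^+/\delta\}$, and let $\delta\to0$. This gives $2\int_S\sigma\,dx\le\nu_n(S)$. On $S\setminus E$ we have $g_n\le\sigma$. Hence $\nu_n(S\setminus E)\le\nu_n(S)/2$, that is, $\nu_n(S)\le2\nu_n(S\cap E)$.
\end{proof}

\begin{proposition}\label{suff}
For all $\e>0$ and $n\geq1$,
\[
\big[(u_n^\theta-(2\e)^\theta)^+\big]^p\le C\,\I(c_0\e^\kappa).
\]
If $a\ge1$, the same holds with $\J$ in place of $\I$.
\end{proposition}

\begin{proof}
Let $G(t)=(t^q-(2\e)^q)^+$ for $t\ge0$. For $t_1>t_2\geq0$, H\"older's inequality gives
\[
\Big(\int_{t_2}^{t_1}(G')^{1/p}\,dt\Big)^p\le(t_1-t_2)^{p-1}\big(G(t_1)-G(t_2)\big),
\]
and $(G')^{1/p}$ has the primitive $q^{1/p}\theta^{-1}(t^\theta-(2\e)^\theta)^+$. Testing \eqref{approx} with $G(u_n)$, we obtain
\[
\big[(u_n^\theta-(2\e)^\theta)^+\big]^p\le C\int_\Omega g_nG(u_n)\,dx=Cq\,Y,\qquad
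Y:=\int_{2\e}^\infty\lambda^{q-1}m_n(\lambda)\,d\lambda .
\]
The quantity $Y$ is finite because $u_n$ and $g_n$ are bounded.

Let $L=2^{1+2/q}$, and let $E$ be admissible in the definition of $\Cf(c_0\lambda^\kappa)$. By \eqref{picone},
\[
\nu_n(E)\le m_n(L\lambda)+(L\lambda)^{p-1}\capa(E).
\]
Using Lemma \ref{key} and taking the infimum over $E$, we get the good-$\lambda$ inequality
\[
m_n(2\lambda)\le2\,m_n(L\lambda)+2(L\lambda)^{p-1}\,\Cf(c_0\lambda^\kappa).
\]
Multiply by $\lambda^{q-1}$ and integrate over $(\e,\infty)$. Since $L\ge2$,
\[
2^{-q}Y\le2L^{-q}Y+2L^{p-1}\int_\e^\infty\lambda^{\theta p-1}\Cf(c_0\lambda^\kappa)\,d\lambda
=2^{-q-1}Y+C\,\I(c_0\e^\kappa).
\]
This proves the first estimate.

Now let $a\ge1$, that is, $q\ge\gamma$, and put $h=(\PP f/c_0)^{1/\kappa}$. Lemma \ref{key} applies with $E=\{h>\lambda\}$, so
\[
2^{-q}Y\le2\int_\e^\infty\lambda^{q-1}\nu_n(\{\min\{h,u_n\}>\lambda\})\,d\lambda
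\le\frac2q\int_{\{h>\e\}}g_n\min\{h,u_n\}^q\,dx .
\]
Since $g_nu_n^\gamma\le f$, the last integrand is at most $fh^{q-\gamma}$. Hence $Y\le C\,\J(c_0\e^\kappa)$.
\end{proof}

\subsection{Necessity of the conditions}

\begin{proposition}\label{nec}
Assume that $u:=u_\infty$ satisfies $(D_\theta)$. Then for all $\e>0$
\[
\I(C\e^\kappa)\le C\,[(u^\theta-\e^\theta)^+]^p .
\]
If $a\ge1$, the same holds with $\J$ in place of $\I$.
\end{proposition}

\begin{proof}
Let $\lambda>0$. On $\{u\le\lambda\}$ we have $u_n\le\lambda$, and thus $f_n\le(\lambda+1/n)^\gamma g_n$. Together with \eqref{lower}, this gives
\[
\PP(f_n\chi_{\{u\le\lambda\}})\le C(\lambda+1/n)^\gamma\lambda^{p-1}\qquad\text{a.e.\ on }\{u\le\lambda\}.
\]
By Proposition \ref{sup} this bound holds in all of $\Omega$, with a larger constant. Letting $n\to\infty$ here and in the first inequality of \eqref{picone}, we find
\begin{equation}\label{low}
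\PP(f\chi_{\{u\le\lambda\}})\le C_1\lambda^\kappa\ \text{ in }\Omega,\qquad
\int_{S\cap\{u\le\lambda\}}f\,dx\le\lambda^\kappa\capa(S)
\end{equation}
for every measurable $S\subset\Omega$. In particular $\Cf(C_1\lambda^\kappa)\le\capa(\{u>\lambda\})$, and the estimate for $\I$ follows from \eqref{strong}.

Now let $b:=q-\gamma\ge0$. By \eqref{low}, there is $C_2$ such that
\[
\{\PP f>C_2\lambda^\kappa\}\subset\bigcup_nS_n,\qquad S_n:=\{\PP(f_n\chi_{\{u>\lambda\}})>\lambda^\kappa\},
\]
and the union is increasing. By \eqref{lower} and the second inequality in \eqref{picone}, we have $\capa(S_n)\le C\lambda^{-\kappa}\int_{\{u>\lambda\}}f\,dx$. Using \eqref{low} with $S=S_n$, we deduce that
\[
\int_{\{\PP f>C_2\lambda^\kappa\}}f\,dx\le C\int_{\{u>\lambda\}}f\,dx\qquad\text{for all }\lambda>0 .
\]
Since $b\ge0$, the layer cake formula gives $\J(C_2(4\e)^\kappa)\le C\int_{\{u>4\e\}}fu^b\,dx$. Finally, let $\lambda_j=2^j\e$. By \eqref{low} and the identity $b+\kappa=\theta p$,
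\[
\int_{\{u>4\e\}}fu^b\,dx\le\sum_{j\ge2}\lambda_{j+1}^b\int_{\{\lambda_j<u\le\lambda_{j+1}\}}f\,dx
\le\sum_{j\ge2}\lambda_{j+1}^{\theta p}\capa(\{u>\lambda_j\}).
\]
The last sum is at most $C[(u^\theta-\e^\theta)^+]^p$ by \eqref{strong}.
\end{proof}

\begin{remark}\label{rem1}
The two-sided estimate in Theorem \ref{exist}(i) fails for $\theta=1/p'$. Let $N>sp$, $0\in\Omega$ and $f=r^{-sp}\chi_{B_r(0)}$ with $r$ small. Then $\PP f\le C$ and $\Cf\le\capa(B_r(0))\le Cr^{N-sp}$, so $\I(0)\le Cr^{N-sp}$. Lemma \ref{key} with $E=\emptyset$ gives $u_n\le C$ a.e.\ in $B_r(0)$, whence $g_n\ge cf_n$. By \eqref{lower},
\[
u_\infty^{p-1}\ge c\,\PP f\ge c\,(r/|x|)^{N-sp}\qquad\text{for }r<|x|<d(0)/10 .
\]
Hardy's inequality $\int|\varphi|^p|x|^{-sp}dx\le C[\varphi]^p$ (see \cite{FS}) now yields $[u_\infty^{1/p'}]^p\ge c\,r^{N-sp}\log(1/r)$.
\end{remark}

\section{Proof of uniqueness and of the main results}

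We begin by enlarging the class of test functions. If $V\ge0$ and a bounded function $\psi$ is constant on $\{V>L\}$, then
\begin{equation}\label{obs}
V^\vee|D\psi|\le L|D\psi|+2\|\psi\|_\infty|DV| .
\end{equation}
Indeed, where $D\psi\ne0$ one of the two values of $V$ is at most $L$, so $V^\vee\le L+|DV|$.

\begin{lemma}\label{test}
Let $u$ be a weak solution of \eqref{prob}. Let $\eta$ be Lipschitz with compact support in $\Omega$, and let $\psi\in W^{s,p}_{\loc}(\Omega)\cap L^\infty(\Omega)$ be constant on $\{u>L\}$ for some $L$. Then \eqref{weak} holds for $\varphi=\eta\psi$, with absolutely convergent integrals.
\end{lemma}

\begin{proof}
Choose open sets with $\operatorname{supp}\eta\subset O'\Subset O\Subset\Omega$, and a nonnegative $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $O$. Put $V=\zeta\,(1+u)^{1/p'}\in W^{s,p}(\R^N)$. For bounded functions $\phi$ vanishing outside $O'$, set
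\[
\|\phi\|_*:=\|\phi\|_\infty+\|V^\vee D\phi\|_{L^p(O\times O,\omega)} .
\]
By \eqref{power}, $J(Du)/V^\vee\in L^{p'}(O\times O,\omega)$. Moreover $|Du|^{p-1}$ is $\omega$-integrable on $O'\times(\R^N\setminus O)$. So $\E(u,\phi)$ converges absolutely when $\|\phi\|_*<\infty$. By weak convergence on $O\times O$ and dominated convergence elsewhere, we also have the following principle:
\begin{center}
$(*)$\quad if \eqref{weak} holds for each $\phi_j$, $\sup_j\|\phi_j\|_*<\infty$ and $\phi_j\to\phi$ a.e., then \eqref{weak} holds for $\phi$.
\end{center}

The function $\varphi=\eta\psi$ belongs to $W^{s,p}(\R^N)$, and $\|\varphi\|_*<\infty$ by \eqref{obs} and $V\in L^p$. Let $T:\R\to[0,1]$ be smooth, with $T=1$ on $(-\infty,1]$ and $T=0$ on $[2,\infty)$. By \eqref{obs}, $V^\vee|D(T(V/j))|\le C|DV|$ uniformly in $j$. Hence $\|\varphi\,T(V/j)\|_*$ is bounded. By $(*)$, it suffices to prove \eqref{weak} for $\varphi\,T(V/j)$ with $j$ fixed.

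Let $\varphi_\delta$ be a standard mollification of $\varphi$. Let $V_\delta=V*\rho_\delta$, where $\rho_\delta=\delta^{-N}\rho(\cdot/\delta)$ and $\rho(x)=c\exp(-\sqrt{1+|x|^2})$ has integral one. Since $|\nabla\rho|\le\rho$ and $V\ge0$, we have $|\nabla V_\delta|\le V_\delta/\delta$. Also $[V_\delta]\le[V]$, and by Jensen's inequality
\begin{equation}\label{moll}
\|V-V_\delta\|_p^p\le\sup_z\big(\rho_\delta(z)|z|^{N+sp}\big)\,[V]^p\le C\delta^{sp}[V]^p .
\end{equation}
For small $\delta$, the function $\phi_\delta:=\varphi_\delta\,T(V_\delta/j)$ belongs to $C_c^\infty(O')$, and along a sequence $\delta\to0$ it converges a.e.\ to $\varphi\,T(V/j)$. With $C$ independent of $\delta$,
\[
\|\phi_\delta\|_\infty+[\phi_\delta]\le C,\qquad|\nabla\phi_\delta|\le C/\delta .
\]
Since $\phi_\delta=0$ on $\{V_\delta>2j\}$, \eqref{obs} shows that $V_\delta^\vee D\phi_\delta$ is bounded in $L^p(\omega)$. Furthermore $|D\phi_\delta|\le C\min\{1,|x-y|/\delta\}$, so by \eqref{moll}
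\[
\int_{\R^{2N}}\big(|V-V_\delta|^\vee\big)^p|D\phi_\delta|^p\,d\omega\le C\delta^{-sp}\|V-V_\delta\|_p^p\le C .
\]
As $V^\vee\le V_\delta^\vee+|V-V_\delta|^\vee$, the norms $\|\phi_\delta\|_*$ are bounded, and $(*)$ applies.
\end{proof}

\begin{lemma}[Minimality]\label{minimal}
Every weak solution $u$ of \eqref{prob} satisfies $u\ge u_\infty$.
\end{lemma}

\begin{proof}
Fix $n$. Let $X_j$ consist of the functions in $X$ that vanish outside $\{d>1/j\}$, and let $v_j$ minimize $\Phi_n$ on $X_j$. Like $u_n$, it is nonnegative and bounded. Since $\bigcup_jX_j$ is dense in $X$, the sequence $(v_j)$ is minimizing for $\Phi_n$ on $X$. Hence $v_j\rightharpoonup u_n$.

Let $M=\|v_j\|_\infty$. Since $\min\{u,M\}\in W^{s,p}_{\loc}(\Omega)$, the function
\[
\psi:=(v_j-u)^+=(v_j-\min\{u,M\})^+
\]
belongs to $X_j$, and it vanishes on $\{u>M\}$. By Lemma \ref{test}, with $\eta=1$ on $\{d>1/j\}$, it is a test function for $u$. Then \eqref{mono} gives
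\[
2\int_\Omega(v_j^{p-1}-u^{p-1})\psi\,k\,dx\le\int_\Omega\big(f_n(v_j+1/n)^{-\gamma}-fu^{-\gamma}\big)\psi\,dx\le0 .
\]
So $v_j\le u$. Letting $j\to\infty$ and then $n\to\infty$ proves the lemma.
\end{proof}

\begin{theorem}\label{ident}
If a weak solution $u$ of \eqref{prob} satisfies $(D_{1/p'})$, then $u=u_\infty$.
\end{theorem}

\begin{proof}
Fix $\e>0$ and put $U=u^{1/p'}$ and $Z=(U-\frac12\e^{1/p'})^+\in X$. On the set $Q:=\{u^\vee>\e\}\subset\R^{2N}$ we have $U^\vee\le2Z^\vee$ and $|DU|\le2|DZ|$. Hence \eqref{power} gives
\begin{equation}\label{Q}
J(Du)/Z^\vee\in L^{p'}(Q,\omega).
\end{equation}

We \emph{claim} that \eqref{weak} holds, with absolutely convergent integrals, for every nonnegative $\psi\in X\cap L^\infty(\Omega)$ that vanishes on $\{u\le\e\}$ and is constant on $\{u>L\}$ for some $L$. Let $\eta_j=\min\{1,(jd-1)^+\}$. Then
\[
\int_{\R^N}\frac{|\eta_j(x)-\eta_j(y)|^p}{|x-y|^{N+sp}}\,dy\le\frac{C}{d(x)^{sp}}\qquad(x\in\Omega).
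\]
Indeed, the integral is always at most $Cj^{sp}$, and if $d(x)>4/j$ the integrand vanishes for $|x-y|<d(x)/2$. By \eqref{hardy}, $Z^\vee D\eta_j$ is therefore bounded in $L^p(\omega)$. By \eqref{obs}, $Z^\vee D\psi\in L^p(\omega)$. So $Z^\vee D(\eta_j\psi)$ is bounded in $L^p(\omega)$ and converges a.e.\ to $Z^\vee D\psi$. Since $D(\eta_j\psi)$ and $D\psi$ vanish outside $Q$, \eqref{Q} gives $\E(u,\eta_j\psi)\to\E(u,\psi)$. The claim now follows from Lemma \ref{test} and monotone convergence on the right-hand side.

For every $M>0$, the function $\min\{(u-\e)^+,M\}$ is a Lipschitz function of $Z$ and belongs to $X$. The claim therefore applies to $\psi_0:=\min\{(u-\e)^+,1\}$, and shows that $fu^{-\gamma}\psi_0\in L^1(\Omega)$. With $M=\|u_n\|_\infty+1$, it also applies to
\[
\psi_n:=\min\{(u-u_n-\e)^+,1\}=\min\big\{\big(\min\{(u-\e)^+,M\}-u_n\big)^+,1\big\}\le\psi_0 .
\]
If $n\ge1/\e$, then $g_n\ge f_nu^{-\gamma}$ on $\{\psi_n>0\}$. By \eqref{mono},
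\[
2\int_\Omega(u^{p-1}-u_n^{p-1})\psi_nk\,dx\le\int_\Omega(fu^{-\gamma}-g_n)\psi_n\,dx\le\int_\Omega(f-f_n)u^{-\gamma}\psi_0\,dx .
\]
The right-hand side tends to zero by dominated convergence. Fatou's lemma gives $u\le u_\infty+\e$ a.e. Since $\e$ is arbitrary, Lemma \ref{minimal} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Combine Theorem \ref{ident} and Lemma \ref{minimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
If $\I(\tau)<\infty$ for all $\tau>0$, then by Proposition \ref{suff} and Lemma \ref{limit}, $u_\infty$ is a weak solution satisfying $(D_\theta)$. If $\I(0)<\infty$, letting $n\to\infty$ and $\e\to0$ in Proposition \ref{suff} gives $[u_\infty^\theta]^p\le C\,\I(0)$.

Conversely, let $u$ be a weak solution satisfying $(D_\theta)$. Then it satisfies $(D_{1/p'})$, so $u=u_\infty$ by Theorem \ref{ident}. Proposition \ref{nec} gives $\I(\tau)<\infty$ for all $\tau>0$. If $u^\theta\in X$, then $[(u^\theta-\e^\theta)^+]\le[u^\theta]$, and letting $\e\to0$ gives $\I(0)\le C[u^\theta]^p$.

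For $a\ge1$ the same arguments apply to $\J$. The lower bound on compact sets follows from $u_\infty\ge u_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{exist} with $\theta=\kappa/p$, $\theta=\max\{\kappa/p,1\}$ and $\theta=1$. The corresponding values of $a-1$ are $0$, $(1-\gamma)^+/\kappa$ and $(1-\gamma)/\kappa$. In (b) the solution belongs to $W^{s,p}_{\loc}(\Omega)$, because $u^\theta\in X$ with $\theta\ge1$ and $u$ is locally bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Let $F=fd^{sp}$. By Theorem \ref{exist} and Fubini's theorem, it suffices to show that
\begin{equation}\label{two}
c\int_{\{F>Ct\}}d^{-sp}\,dx\le\Cf(t)\le C\int_{\{F>ct\}}d^{-sp}\,dx\qquad(t>0),
\end{equation}
with constants that may also depend on $H$. By Vitali's covering lemma, for any $A\subset\Omega$ there are disjoint balls $B_i=B_{d(x_i)/20}(x_i)$, with $x_i\in A$, such that the balls $5B_i$ cover $A$.

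For the upper bound take $A=\{F>c_1t\}$. Then $\PP(f\chi_{\Omega\setminus A})\le c_1t\,\PP(d^{-sp})\le t$ if $c_1$ is small. Choose cut-off functions $\varphi_i$ equal to $1$ on $5B_i$ and supported in $10B_i$, with $[\varphi_i]^p\le Cd(x_i)^{N-sp}$. Since $|D(\sup_i\varphi_i)|^p\le\sum_i|D\varphi_i|^p$ and $F>ct$ on each $B_i$,
\[
\Cf(t)\le\capa(A)\le C\sum_i\int_{B_i}d^{-sp}\,dx\le C\int_{\{F>ct\}}d^{-sp}\,dx .
\]

For the lower bound take $A=\{F>C_1t\}$, and let $E$ be admissible for $\Cf(t)$. From $\PP(f\chi_{\Omega\setminus E})(x_i)\le t$ we get $\int_{B_i\setminus E}f\,dx\le Ct\,d(x_i)^{N-sp}$. On the other hand $f\ge H^{-1}C_1t\,d(x_i)^{-sp}$ on $B_i$. So $|B_i\cap E|\ge|B_i|/2$ if $C_1$ is large. By \eqref{hardy},
\[
\int_Ad^{-sp}\,dx\le C\sum_i\int_{B_i\cap E}d^{-sp}\,dx\le C\capa(E),
\]
and \eqref{two} follows.
\end{proof}

\begin{remark}\label{rem2}
For $p=2$, the exponent $1/p'=1/2$ in Theorem \ref{uniq} cannot be replaced by a smaller number independent of $s$. Let $\Omega=B_1(0)$, $\gamma\le1$ and $s<1/2$, and put
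\[
u(x)=(1-|x|^2)^{s-1}+(1-|x|^2)^s\qquad(x\in\Omega).
\]
After extension by zero, the first term is $s$-harmonic in $\Omega$, and the fractional Laplacian of the second is a positive constant there \cite{Dy}. So $u$ is a weak solution with $f=cu^\gamma\in L^1(\Omega)$. Since $\int_\Omega u\,d^{-2s}dx=\infty$, \eqref{hardy} shows that $u$ does not satisfy $(D_{1/2})$. It therefore differs from the solution given by Corollary \ref{cor}(a). However, $u^\theta+d\,|\nabla u^\theta|\le Cd^{-\theta(1-s)}$, so that $[u^\theta]^2\le C\int_\Omega d^{-2\theta(1-s)-2s}dx$. Hence both solutions satisfy $(D_\theta)$ for $\theta<(1-2s)/(2-2s)$, and this bound tends to $1/2$ as $s\to0$.
\end{remark}

\end{document}
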